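\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\coldet}{\operatorname{col\text{-}det}}
\newcommand{\rowdet}{\operatorname{row\text{-}det}}
\newcommand{\T}{{\mathrm T}}
\newcommand{\Qc}{Q_{\mathrm{col}}}
\newcommand{\Qr}{Q_{\mathrm{row}}}
\newcommand{\scrs}{\mathcal{S}}

\begin{document}

\title{The noncommutative Cauchy--Binet formula\\
and the Capelli identity:\\[2mm]
\large\bf A proof by reversing factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof, valid over an arbitrary ring, of the noncommutative
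Cauchy--Binet formula of Caracciolo, Sokal and Sportiello, which contains the
Capelli identity. The ``quantum correction'' is used to reverse the two
factors in some of the summands of a matrix product. The reversed summands
then vanish and the others commute into place. No commutator terms have to be
collected, and the Jacobi identity is not needed.
\end{abstract}

\noindent
{\bf Key Words:} Cauchy--Binet formula, Capelli identity, column-determinant,
row-determinant, Manin matrix, Grassmann algebra.

\section{Introduction}

For $m\times n$ matrices $A$ and $B$ over a commutative ring, the
Cauchy--Binet formula expresses the minors of $A^\T B$ through those of the
two factors:
\begin{equation}\label{eq.classical}
 \det (A^\T B)_{IJ}\;=\;
 \sum_{L\subseteq[m],\;|L|=r}\bigl(\det (A^\T)_{IL}\bigr)\,(\det B_{LJ})\;.
\end{equation}
Here $[n]=\{1,\dots,n\}$, the sets $I,J\subseteq[n]$ have $r$ elements each,
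and a pair of subscripts selects rows and columns in increasing order. Over a
noncommutative ring the factors in a determinant must be ordered. For an
$r\times r$ matrix $M$ we put
\[
 \coldet M=\sum_{\sigma\in\scrs_r}\sgn(\sigma)\,
 M_{\sigma(1)1}\cdots M_{\sigma(r)r}\;,
 \qquad
 \rowdet M=\coldet M^\T .
\]
Caracciolo, Sokal and Sportiello \cite{CSS} extended \eqref{eq.classical} to
these determinants under the following condition, in which $[x,y]=xy-yx$.

\begin{definition}\label{def.pc}
A matrix $M$ is \emph{column-pseudo-commutative} if
\begin{equation}\label{eq.pc}
 [M_{ki},M_{lj}]=[M_{kj},M_{li}]
 \qquad\text{and}\qquad
 [M_{ki},M_{kj}]=0
\end{equation}
for all row indices $k,l$ and all column indices $i,j$.
\end{definition}

In the terminology of \cite{CFR}, this says that $M^\T$ is a Manin matrix.
The main result of \cite{CSS}, Proposition~1.2 there, reads as follows.

\begin{proposition}[noncommutative Cauchy--Binet]\label{prop.main}
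Let $A=(a_{ki})$ and $B=(b_{lj})$ be $m\times n$ matrices over an arbitrary
ring $R$, and assume that there are elements $h_{ij}\in R$ with
\begin{equation}\label{eq.hyp}
 [a_{ki},b_{lj}]\;=\;-\delta_{kl}\,h_{ij}
 \qquad (k,l\in[m],\;\; i,j\in[n])\;.
\end{equation}
Given subsets $I=\{i_1<\dots<i_r\}$ and $J=\{j_1<\dots<j_r\}$ of $[n]$,
define $r\times r$ matrices by
\[
 (\Qc)_{st}=(r-t)\,h_{i_sj_t}\;,\qquad (\Qr)_{st}=(s-1)\,h_{i_sj_t}\;,
\]
and let $L$ range over the $r$-element subsets of $[m]$.
\begin{itemize}
\item[(a)] If $A$ is column-pseudo-commutative, then
\[
 \sum_L\bigl(\coldet (A^\T)_{IL}\bigr)(\coldet B_{LJ})
 \;=\;\coldet\bigl[(A^\T B)_{IJ}+\Qc\bigr]\;.
\]
\item[(b)] If $B$ is column-pseudo-commutative, then
\[
 \sum_L\bigl(\rowdet (A^\T)_{IL}\bigr)(\rowdet B_{LJ})
 \;=\;\rowdet\bigl[(A^\T B)_{IJ}+\Qr\bigr]\;.
\]
\item[(c)] If $[a_{ki},a_{lj}]=[b_{ki},b_{lj}]=0$ whenever $i\ne j$, then the
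right-hand sides in (a) and (b) are both equal to
$\sum_L\bigl(\det (A^\T)_{IL}\bigr)(\det B_{LJ})$.
\end{itemize}
\end{proposition}

The ring may have torsion and need not have an identity, the $h_{ij}$ need not
be central, and $r$ may exceed $m$. Taking $a_{ki}=x_{ki}$,
$b_{lj}=\partial/\partial x_{lj}$ and $h_{ij}=\delta_{ij}$ gives the Capelli
identity \cite{Capelli}.

The purpose of this note is to prove Proposition~\ref{prop.main} from one
observation. By \eqref{eq.hyp}, adding $h_{ij}$ to $a_{ki}b_{kj}$ turns it
into $b_{kj}a_{ki}$, and this is so for every $k$. Hence, for \emph{any} set
$K\subseteq[m]$,
\begin{equation}\label{eq.idea}
 (A^\T B)_{ij}+|K|\,h_{ij}
 \;=\;\sum_{k\notin K}a_{ki}\,b_{kj}\;+\;\sum_{k\in K}b_{kj}\,a_{ki}\;.
\end{equation}
The left-hand side depends only on the size of $K$, so we may choose $K$
afresh in each term of a determinant. We shall take it to be the set of
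summation indices already used by the later columns. This also explains the
coefficient $r-t$ in $\Qc$: it is the number of later columns.

Let us compare this with earlier work. The proof in \cite{CSS} commutes each
$b$ through a product of $a$'s, which leaves a sum of terms with an $h$ in the
interior. These $h$'s are then carried to the front, by means of a relation
deduced from the Jacobi identity \cite[Lemma~3.4 and Corollary~3.5]{CSS}, and
the resulting terms are identified with one another. The closest proof to ours,
and the simplest that we know in this generality, is that of Chervov, Falqui
and Rubtsov \cite[Section~6]{CFR}. It uses the exterior calculus developed for
Capelli identities in \cite{NUW,IU,Umeda}, but it too has to move the $h$'s
past the $a$'s (their Condition~2). So do the extension in \cite{CS}, and the
extension to immanants by Jing, Liu and Zhang \cite{JLZ}, which builds on
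Molev's argument \cite{Molev} and takes the entries of $A$ to commute. For the
classical Capelli identity there are also combinatorial proofs \cite{FZ,Xiong}.

In the proof below the $h$'s are absorbed by \eqref{eq.idea} before anything
is moved, and a $b$ is only ever moved past $a$'s with which it commutes. The
Grassmann notation and the induction over columns are borrowed from the works
just cited. The case $m=1$, $r=2$ of \eqref{eq.idea} appears as a cancellation
in \cite[Example~3.7]{CSS}. What we have not found in the literature is the use
of \eqref{eq.idea} with a variable set $K$.

In Section~\ref{sec.prelim} we recall, with proofs, two standard facts about
Grassmann variables. In Section~\ref{sec.proof} we prove
Proposition~\ref{prop.main}, and then indicate exactly which steps of the
usual argument have been removed.

\section{Column-determinants and Grassmann variables}\label{sec.prelim}

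Adjoin an identity to $R$ if it has none; this affects neither the hypotheses
nor the conclusions. Let $\eta_1,\dots,\eta_r$ be Grassmann variables over $R$.
Thus they commute with $R$ and satisfy $\eta_i\eta_j=-\eta_j\eta_i$ and
$\eta_i^2=0$, and their increasing products form a basis over $R$. Put
$\omega=\eta_1\cdots\eta_r$. For any $r\times r$ matrix $M$, multiplying out
gives
\begin{equation}\label{eq.det}
 \Bigl(\sum_i\eta_iM_{i1}\Bigr)\cdots\Bigl(\sum_i\eta_iM_{ir}\Bigr)
 \;=\;\omega\,\coldet M\;.
\end{equation}

The second fact goes back to Manin \cite{Manin}; see also \cite{CFR} and
\cite[Proposition~2.8]{CSS}.

\begin{lemma}\label{lemma.alt}
Let $M$ be a column-pseudo-commutative $m\times r$ matrix, and set
$\mu_k=\sum_i\eta_iM_{ki}$. Then $\mu_k\mu_l=-\mu_l\mu_k$ and $\mu_k^2=0$.
Consequently a product of $\mu$'s is multiplied by $\sgn(\pi)$ when its factors
are permuted by $\pi$, and it vanishes if a factor is repeated.
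\end{lemma}

\begin{proof}
For $i<j$, the coefficient of $\eta_i\eta_j$ is
$[M_{ki},M_{lj}]-[M_{kj},M_{li}]$ in $\mu_k\mu_l+\mu_l\mu_k$, and it is
$[M_{ki},M_{kj}]$ in $\mu_k^2$. Both vanish by \eqref{eq.pc}.
\end{proof}

\section{Proof of the Cauchy--Binet formula}\label{sec.proof}

Discarding the columns of $A$ outside $I$ and the columns of $B$ outside $J$
preserves the hypotheses. We therefore assume that $n=r$ and $I=J=[r]$. The
symbol $\sum'$ denotes a sum over pairwise distinct indices in $[m]$; such a
sum may be empty.

\begin{proof}[Proof of Proposition~\ref{prop.main}(a)]
Put
\[
 \alpha_k=\sum_i\eta_i\,a_{ki}\;,\qquad
 \gamma_j=\sum_i\eta_i\,(A^\T B+\Qc)_{ij}\;.
\]
We show by descending induction on $j$ that
\begin{equation}\label{eq.induction}
 \gamma_j\cdots\gamma_r\;=\;
 \sideset{}{'}\sum_{k_j,\dots,k_r}
 \alpha_{k_j}\cdots\alpha_{k_r}\;b_{k_jj}\cdots b_{k_rr}\;.
\end{equation}
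For $j=r$ this is the definition of $\gamma_r$. For $j<r$, take one term of
the sum for $\gamma_{j+1}\cdots\gamma_r$, and write
$K=\{k_{j+1},\dots,k_r\}$ and $P=\alpha_{k_{j+1}}\cdots\alpha_{k_r}$.
Since $|K|=r-j$, identity \eqref{eq.idea} gives
\begin{equation}\label{eq.step}
 \gamma_jP
 \;=\;\sum_{k\notin K}\alpha_k\,b_{kj}\,P\;+\;\sum_{k\in K}b_{kj}\,\alpha_k\,P
 \;=\;\sum_{k\notin K}\alpha_k\,P\,b_{kj}\;.
\end{equation}
Indeed, if $k\notin K$, then $b_{kj}$ commutes with $P$ by \eqref{eq.hyp}; and
if $k\in K$, then $\alpha_kP=0$ by Lemma~\ref{lemma.alt}. Multiplying
\eqref{eq.step} on the right by $b_{k_{j+1},j+1}\cdots b_{k_rr}$ and summing
over the terms proves \eqref{eq.induction}.

Now take $j=1$, and write $k_t=l_{\pi(t)}$ with $L=\{l_1<\dots<l_r\}$ and
$\pi\in\scrs_r$. By Lemma~\ref{lemma.alt},
\[
 \gamma_1\cdots\gamma_r
 \;=\;\sum_L\alpha_{l_1}\cdots\alpha_{l_r}
 \sum_{\pi\in\scrs_r}\sgn(\pi)\,b_{l_{\pi(1)}1}\cdots b_{l_{\pi(r)}r}\;.
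\]
By \eqref{eq.det}, the left-hand side is $\omega\,\coldet(A^\T B+\Qc)$ and the
right-hand side is $\omega\sum_L(\coldet(A^\T)_{IL})(\coldet B_{LJ})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.main}(b)]
We run the same argument from the other end, with
\[
 \beta_k=\sum_j\eta_j\,b_{kj}\;,\qquad
 \rho_i=\sum_j\eta_j\,(A^\T B+\Qr)_{ij}\;.
\]
If $K=\{k_1,\dots,k_{i-1}\}$ has $i-1$ elements and
$P=\beta_{k_1}\cdots\beta_{k_{i-1}}$, then \eqref{eq.idea}, \eqref{eq.hyp} and
Lemma~\ref{lemma.alt} give
\[
 P\rho_i
 \;=\;\sum_{k\notin K}P\,a_{ki}\,\beta_k\;+\;\sum_{k\in K}P\,\beta_k\,a_{ki}
 \;=\;\sum_{k\notin K}a_{ki}\,P\,\beta_k\;.
\]
Applying this for $i=1,\dots,r$ in turn, we obtain
\[
 \rho_1\cdots\rho_r
 \;=\;\sideset{}{'}\sum_{k_1,\dots,k_r}
 a_{k_11}\cdots a_{k_rr}\;\beta_{k_1}\cdots\beta_{k_r}
 \;=\;\sum_L\bigl(\rowdet(A^\T)_{IL}\bigr)\,\beta_{l_1}\cdots\beta_{l_r}\;.
\]
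Finally, \eqref{eq.det} applied to transposes gives
$\rho_1\cdots\rho_r=\omega\,\rowdet(A^\T B+\Qr)$ and
$\beta_{l_1}\cdots\beta_{l_r}=\omega\,\rowdet B_{LJ}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.main}(c)]
Both $A$ and $B$ satisfy \eqref{eq.pc}: the conditions are trivial for $i=j$,
and all the commutators in them vanish for $i\ne j$. So (a) and (b) apply. The
factors in each term of a minor of $A$ or $B$ come from different columns and
hence commute, so these minors do not depend on the ordering.
\end{proof}

\begin{example}
For $n=r=2$ the mechanism can be seen without Grassmann variables. Assume only
\eqref{eq.hyp}, and let $C=A^\T B+\Qc$. Then
\[
 \coldet C=\sum_l\,(C_{11}a_{l2}-C_{21}a_{l1})\,b_{l2}\;.
\]
Using \eqref{eq.idea} with $K=\{l\}$ in the $l$th term, we find
\[
 \coldet C\;=\;\sum_{k\ne l}(a_{k1}a_{l2}-a_{k2}a_{l1})\,b_{k1}b_{l2}
 \;+\;\sum_l b_{l1}\,[a_{l1},a_{l2}]\,b_{l2}\;.
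\]
The first condition in \eqref{eq.pc} makes the first sum the Cauchy--Binet sum,
and the second condition makes the second sum vanish. For $m=1$ this is the
computation in \cite[Example~3.7]{CSS}.
\end{example}

\medskip
\noindent{\bf Remarks.}
1. In our notation, the usual exterior-algebra method \cite{CFR,Umeda} amounts
to the following. Put $\xi_j=\sum_k\alpha_kb_{kj}$ and
$\theta_j=\sum_i\eta_ih_{ij}$, so that $\gamma_j=\xi_j+(r-j)\theta_j$. Besides
\eqref{eq.det}, Lemma~\ref{lemma.alt} and the induction over columns, one needs
three steps:
\begin{itemize}
\item[(i)] prove that $\theta_j\alpha_k=-\alpha_k\theta_j$, which for general
 $h_{ij}$ is where the Jacobi identity enters;
\item[(ii)] derive the exchange relation
 $(\xi_j+c\,\theta_j)\,\alpha_k=-\alpha_k\,(\xi_j+(c-1)\,\theta_j)$;
\item[(iii)] iterate it to carry $\gamma_j$ through $r-j$ factors $\alpha_k$,
 keeping track of the shift and the sign.
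\end{itemize}
The single line \eqref{eq.step} replaces all three. It uses no commutation
property of the $h_{ij}$. On the other hand, it does use the particular form of
\eqref{eq.hyp}, whereas the conditions of \cite{CFR} are flexible enough to
cover Turnbull's identity for symmetric matrices as well.

\smallskip
2. The same proof gives the variant \cite[Proposition~3.8]{CSS}, in which only
the first condition in \eqref{eq.pc} is assumed and the identities (a) and (b)
are multiplied by~$2$. Under that hypothesis the proof of Lemma~\ref{lemma.alt}
still gives $\mu_k\mu_l=-\mu_l\mu_k$ for all $k,l$, and in particular
$2\mu_k^2=0$. The terms that we discarded are therefore killed by~$2$, and it
suffices to multiply every equation in the proofs of (a) and (b) by~$2$.

\end{document}
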